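\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Minimizers in homotopy classes by lower semicontinuity]
{Minimizing $W^{s,n/s}$-harmonic maps in infinitely many homotopy
classes by lower semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 46E35, 49J45}

\begin{document}

\begin{abstract}
Detaille, Grzela and Mazowiecka proved that the $W^{s,n/s}$ energy of
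maps from $\mathbb{S}^n$ to a closed simply connected manifold has
minimizers in infinitely many homotopy classes, provided that the least
energy grows sublinearly along a sequence of values of a real homotopy
invariant. Their argument rests on the energy identity of
Sacks--Uhlenbeck theory.

We give a short self-contained proof, which is the same for all
$s\in(0,1]$. We show that the homotopy class of a minimizing sequence is
the sum of the classes of finitely many weak limits of its M\"obius
reparametrizations. The required energy bound is then a matter of lower
semicontinuity. No perturbed functional, regularity theory, removal of
singularities or gluing of maps is involved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed connected Riemannian manifold $\n$, isometrically embedded
in $\R^L$. Let $s\in(0,1]$ and $p=n/s$. The conformally invariant energy
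of a map $u\in W^{s,p}(\Sn,\R^L)$ is
\begin{equation}\label{eq:energy}
E(u)=E_{s,\frac ns}(u)\coloneqq
\begin{cases}
\displaystyle\int_{\Sn}|\nabla u|^n & \text{if } s=1,\\[10pt]
\displaystyle\int_{\Sn}\int_{\Sn}
\frac{|u(x)-u(y)|^{p}}{|x-y|^{2n}}\dif x\dif y & \text{if } 0<s<1,
\end{cases}
\end{equation}
where $|\cdot|$ is the Euclidean norm. When $\n$ is simply connected,
each $u\in W^{s,p}(\Sn,\n)$ determines a class $[u]\in\pi_n(\n)$; see
\cite{BN}. We set
\[
\#\alpha\coloneqq
\inf\bigl\{E(u)\colon u\in W^{s,p}(\Sn,\n),\ [u]=\alpha\bigr\},
\]
and we call $\alpha\in\pi_n(\n)$ \emph{attained} if this infimum is a
minimum.

A minimizing sequence can concentrate and leave its class in the weak
limit, and some classes are indeed not attained. For $n=2$ and $s=1$,
Sacks and Uhlenbeck \cite{SaU} showed that the attained classes
nevertheless generate the homotopy group. Their work and its extensions
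led to the following statement, which we recall for context and shall
not use.

\begin{theorem}[Energy identity; see \cite{DK,KNT,MS2,Riviere} and
{\cite[Theorem 1.3]{DGM}}]\label{th:identity}
If $n\ge2$ and $\n$ is simply connected, then each $\alpha\in\pi_n(\n)$
is a finite sum of attained classes $\alpha_i$ with
$\sum_i\#\alpha_i=\#\alpha$.
\end{theorem}

Rivi\`ere \cite{Riviere} combined this identity with the bound
$C|d|^{3/4}$ for the least $3$-energy in Hopf degree $d$, and concluded
that infinitely many classes of $\pi_3(\mathbb{S}^2)$ are attained.
Detaille, Grzela and Mazowiecka turned his argument into the general
criterion below, which they applied to $\pi_{4m-1}(\mathbb{S}^{2m})$ and
to $\pi_{2m+1}(\mathbb{CP}^m)$. Our aim is to prove this criterion
directly.

\begin{theorem}[{\cite[Theorem 1.4]{DGM}}]\label{th:main}
Let $\n$ be simply connected, let $s\in(0,1]$, and let
$\deg\colon\pi_n(\n)\to\R$ be a nonzero homomorphism. If
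\begin{equation}\label{eq:sublinear}
\frac1{d_k}\inf\bigl\{E(u)\colon u\in W^{s,p}(\Sn,\n),\
\deg([u])=d_k\bigr\}\longrightarrow0
\end{equation}
along some sequence $d_k\to\infty$, then infinitely many classes of
$\pi_n(\n)$ are attained.
\end{theorem}

Passing from Theorem~\ref{th:identity} to Theorem~\ref{th:main} takes a
few lines, so the weight of the proof in \cite{DGM} lies in the energy
identity. For $s<1$, this identity is derived in
\cite[Theorem 3.2]{MS2}, where it is written for sphere targets, from a
splitting lemma of Mazowiecka and Schikorra \cite[Lemma 7.7]{MS1} and
from the finiteness and gluing theorems of Van Schaftingen \cite{VS}.
The splitting lemma comes at the end of a long analysis, which includes
an approximation by energies that are not conformally invariant, a
regularity theory for their minimizers, and a removability theorem for
point singularities.

We replace all of this by the next proposition. It makes no claim that
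the maps $v^j$ are minimizing, or even continuous.

\begin{proposition}\label{pr:split}
Let $n\ge2$ and let $\n$ be simply connected. There is
$\eps=\eps(n,s,\n)>0$ such that, for each $\alpha\in\pi_n(\n)$, one can
find $\ell\ge0$ and $v^1,\dotsc,v^\ell\in W^{s,p}(\Sn,\n)$ with
\[
\alpha=\sum_{j=1}^\ell[v^j],\qquad
\sum_{j=1}^\ell E(v^j)\le\#\alpha,\qquad
E(v^j)\ge\eps\quad\text{for all } j.
\]
\end{proposition}

If $\ell\le1$, then $\alpha$ is attained. If $\ell\ge2$, then each
$[v^j]$ costs at least $\eps$ less than $\alpha$, and one can argue by
induction.

To prove the proposition, we extend the maps of a minimizing sequence to
the hyperbolic ball by averaging. We recenter at points where the
extension is far from $\n$, and let the $v^j$ be the weak limits of the
recentered maps. The extension serves only to follow the homotopy class,
and its energy is never estimated. Conversely, the energy bound involves
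only restrictions of the original maps to disjoint sets. Since no
competitor has to be built, the nonlocality of $E$ causes no difficulty.

The ingredients have known origins. The closest work is that of Van
Schaftingen \cite{VS}, from which we take the topological mechanism. He
decomposes a homotopy class by enclosing in hyperbolic balls the set
where the hyperharmonic extension is far from $\n$; see \cite{BBM,PVS}
for earlier uses of such sets. Extracting mutually diverging rescalings
and adding up the energies of their limits is the usual scheme of
concentration compactness and profile decompositions
\cite{Lions,Solimini,Gerard}. Mironescu \cite{Mironescu} used a profile
decomposition with M\"obius maps to find minimizers from $\mathbb{S}^1$
to $\mathbb{S}^1$. For $s=1$, the topology of general sequences of
bounded energy was analyzed by Duzaar and Kuwert \cite{DK}, and more
recently in \cite{DVS}; it is suggested in \cite[Section 3]{MS2} that
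the methods of \cite{DK} should extend to $s<1$. The final counting
argument is that of \cite{Riviere,DGM}. What we add is the observation
that the topological pieces of \cite{VS} can be represented by the weak
limits themselves. This gives the energy inequality of
Proposition~\ref{pr:split} with constant exactly $1$, which is what the
existence of minimizers requires.

\subsection{Outline of the paper}
Section~\ref{s:prelim} states the standard facts that we take for
granted, and explains how to read the class of a map from its extension.
Section~\ref{s:proof} proves Proposition~\ref{pr:split} and then
Theorem~\ref{th:main}.

\subsection*{Notation}
From now on $\n$ is simply connected and $n\ge2$; for $n=1$ there is no
nonzero homomorphism $\deg$, and Theorem~\ref{th:main} is void. For an
open set $\Omega\subseteq\Sn$, the quantity $E(u,\Omega)$ is obtained by
replacing each $\Sn$ by $\Omega$ in \eqref{eq:energy}. We write $\B$ for
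the open unit ball of $\R^{n+1}$ and $\rho$ for its hyperbolic distance.
The open hyperbolic ball of center $a$ and radius $R$ is $D(a,R)$, and
$D_R\coloneqq D(0,R)$; these sets are also Euclidean balls. Finally, we
fix $\delta>0$ such that the nearest point retraction $\Pi$ onto $\n$ is
defined and continuous on $\{z\in\R^L\colon\dist(z,\n)<\delta\}$.

\section{Preliminaries}\label{s:prelim}

\subsection{On Sobolev maps and their homotopy classes}
By reflexivity and Rellich's theorem, a sequence in $W^{s,p}(\Sn,\n)$ of
bounded energy has a subsequence that converges, weakly in $W^{s,p}$ and
strongly in $L^1$, to a map in $W^{s,p}(\Sn,\n)$. Each functional
$E(\cdot,\Omega)$ is convex and continuous on $W^{s,p}(\Sn,\R^L)$, hence
weakly lower semicontinuous. On this space we have the Poincar\'e
inequality
\begin{equation}\label{eq:poincare}
\fint_{\Sn}\Bigl|u-\fint_{\Sn}u\Bigr|\le C_0E(u)^{1/p},
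\qquad C_0=C_0(n,s,L).
\end{equation}

Every $u\in W^{s,p}(\Sn,\n)$ is a strong $W^{s,p}$ limit of smooth maps
$\Sn\to\n$, obtained by mollifying and applying $\Pi$. The terms of any
such approximating sequence eventually lie in one class, which depends
only on $u$ and is by definition $[u]$; see \cite{ScU,BN} or
\cite[Section 2]{MS1}. In particular, every class has a minimizing
sequence consisting of smooth maps.

As $\n$ is simply connected, a continuous map $F$ from an oriented
$n$-sphere $S$ to $\n$ defines a class $[F|_S]\in\pi_n(\n)$. This class
is unchanged by orientation-preserving reparametrizations and by
uniformly small perturbations. All spheres below are oriented as
boundaries of balls. If $B_1,\dotsc,B_\ell$ are open balls with disjoint
closures contained in $\B$, and if $F$ is a continuous map from
$X=\overline\B\setminus\bigcup_jB_j$ to $\n$, then
\begin{equation}\label{eq:addition}
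[F|_{\Sn}]=\sum_{j=1}^\ell[F|_{\partial B_j}].
\end{equation}
Indeed, the outer sphere is the sum of the inner ones in $H_n(X)$. Since
$X$ is homotopy equivalent to a wedge of $\ell$ spheres of dimension
$n$, the Hurewicz theorem \cite[Theorem 4.32]{Hatcher} gives the same
relation in $\pi_n(X)$, and we apply $F_*$.

\subsection{M\"obius transformations}
Let $G$ be the group of orientation-preserving M\"obius transformations
of $\overline\B$; we refer to \cite{Ahlfors} for its properties. It acts
transitively on $\B$ by isometries of $\rho$, and the stabilizer of $0$
is $SO(n+1)$. Let $\varphi\in G$, let $|\varphi'|$ be its conformal
factor, and put $b=\varphi^{-1}(0)$. For $x,y\in\Sn$, one has
\begin{equation}\label{eq:factor}
|\varphi'(x)|=\frac{1-|b|^2}{|x-b|^2},\qquad
|\varphi(x)-\varphi(y)|^2=|\varphi'(x)|\,|\varphi'(y)|\,|x-y|^2,
\end{equation}
and
\begin{equation}\label{eq:contract}
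|\varphi(x)-\varphi(0)|=\frac{1-|b|^2}{|x-b|}.
\end{equation}
A change of variables, which uses \eqref{eq:factor} when $s<1$, gives
the conformal invariance
\begin{equation}\label{eq:invariance}
E(u\circ\varphi,\Omega)=E(u,\varphi(\Omega)).
\end{equation}

\subsection{The hyperharmonic extension}
For $u\in L^1(\Sn,\R^L)$ and $a\in\B$, choose any $\varphi\in G$ with
$\varphi(0)=a$ and define, as in \cite{PVS,VS},
\[
Pu(a)\coloneqq\fint_{\Sn}u\circ\varphi
=\fint_{\Sn}u(y)\Bigl(\frac{1-|a|^2}{|y-a|^2}\Bigr)^n\dif y.
\]
The second expression comes from \eqref{eq:factor} applied to
$\varphi^{-1}$. The first one shows that
\begin{equation}\label{eq:equivariance}
P(u\circ\psi)=(Pu)\circ\psi\qquad\text{for all }\psi\in G.
\end{equation}
The second one shows that $Pu$ is continuous on $\B$, and that
$Pu_k\to Pu$ locally uniformly whenever $u_k\to u$ in $L^1$. The kernel
is positive, has mean $1$, and concentrates at $a/|a|$ as $|a|\to1$.
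Hence, if $u$ is continuous, then $Pu$ extends continuously to
$\overline\B$ with boundary values $u$.

The map $\Pi\circ Pu$ is defined and continuous outside the set
\[
\Sigma(u)\coloneqq\{a\in\B\colon\dist(Pu(a),\n)\ge\delta\}.
\]
The next lemma is the description of $[u]$ by averages from \cite{BN},
adapted to the kernel of $P$.

\begin{lemma}\label{le:class}
Let $v\in W^{s,p}(\Sn,\n)$. For all sufficiently large $R$, we have
$\Sigma(v)\subseteq D_R$ and $[\Pi\circ Pv|_{\partial D_R}]=[v]$.
\end{lemma}

\begin{proof}
For $w\in W^{s,p}(\Sn,\R^L)$ and $a=\varphi(0)$ with $\varphi\in G$, set
\[
\omega_w(a)\coloneqq\fint_{\Sn}|w\circ\varphi-Pw(a)|.
\]
This is a seminorm in $w$, and it is at most $C_0E(w)^{1/p}$ by
\eqref{eq:poincare} and \eqref{eq:invariance}. If $w$ takes values in
$\n$, then $\dist(Pw(a),\n)\le\omega_w(a)$. If $w$ is continuous, then
$\omega_w(a)\to0$ as $|a|\to1$, because the kernel concentrates.

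Take smooth maps $w_i\colon\Sn\to\n$ with $[w_i]=[v]$ and $w_i\to v$ in
$W^{s,p}$. After dropping finitely many of them, we have
$\omega_{v-w_1}\le\delta/2$ and $\omega_{w_i-w_1}\le\delta/2$ on $\B$
for all $i$. Let $R$ be so large that $\omega_{w_1}<\delta/2$ outside
$D_R$. Then $D_R$ contains $\Sigma(v)$ and every $\Sigma(w_i)$. Thus
$\Pi\circ Pw_i$ is continuous on the annulus $\overline\B\setminus D_R$,
so that
\[
[\Pi\circ Pw_i|_{\partial D_R}]=[w_i]=[v].
\]
Since $Pw_i\to Pv$ uniformly on $\partial D_R$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

\subsection{Energy bound for weak limits}
Weak limits taken around centers that move apart draw their energy from
disjoint parts of the sphere.

\begin{lemma}\label{le:fatou}
Let $u_k\in W^{s,p}(\Sn,\n)$ with $E(u_k)\to M$. For $j=1,\dotsc,\ell$,
let $\varphi_k^j\in G$ be such that
$u_k\circ\varphi_k^j\rightharpoonup v^j$ weakly in $W^{s,p}$. If
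$\rho(\varphi_k^i(0),\varphi_k^j(0))\to\infty$ whenever $i\ne j$, then
$\sum_jE(v^j)\le M$.
\end{lemma}

\begin{proof}
For $i\ne j$, let $\psi_k^{ij}=(\varphi_k^i)^{-1}\circ\varphi_k^j$. Then
$\rho(0,\psi_k^{ij}(0))\to\infty$, so along a subsequence each
$\psi_k^{ij}(0)$ converges to a point $x^{ij}\in\Sn$. The inverse of
$\psi_k^{ij}$ is $\psi_k^{ji}$. Hence \eqref{eq:contract} shows that
$\psi_k^{ij}\to x^{ij}$ uniformly on compact subsets of
$\Sn\setminus\{x^{ji}\}$.

Given $\eta>0$, let $\Omega_\eta$ be the set of points of $\Sn$ at
distance greater than $\eta$ from all the $x^{ij}$. For large $k$, we
have $\psi_k^{ij}(\Omega_\eta)\cap\Omega_\eta=\emptyset$ for all
$i\ne j$. In other words, the sets $\varphi_k^j(\Omega_\eta)$ are
pairwise disjoint. Since the integrands in \eqref{eq:energy} are
nonnegative, \eqref{eq:invariance} gives
\[
\sum_jE(u_k\circ\varphi_k^j,\Omega_\eta)
=\sum_jE\bigl(u_k,\varphi_k^j(\Omega_\eta)\bigr)\le E(u_k).
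\]
By lower semicontinuity, $\sum_jE(v^j,\Omega_\eta)\le M$. As $\eta\to0$,
the sets $\Omega_\eta$ increase to the complement of a finite set, and
we conclude by monotone convergence.
\end{proof}

\subsection{Decomposition of a homotopy class}

\begin{proof}[Proof of Proposition~\ref{pr:split}]
Set $\eps=(\delta/C_0)^p$. Take smooth maps $u_k\colon\Sn\to\n$ with
$[u_k]=\alpha$ and $E(u_k)\to\#\alpha$.

\smallskip
\textsc{Step 1. Choice of the maps $v^j$.}
Call an integer $\ell\ge0$ \emph{admissible} if, along some subsequence,
there are points
\[
a_k^1,\dotsc,a_k^\ell\in\Sigma(u_k)
\qquad\text{with}\qquad
\rho(a_k^i,a_k^j)\to\infty\quad\text{for } i\ne j.
\]
In particular, $0$ is admissible. Given such points, choose
$\varphi_k^j\in G$ with $\varphi_k^j(0)=a_k^j$. By
\eqref{eq:invariance}, after a further extraction, each
$u_k\circ\varphi_k^j$ converges weakly in $W^{s,p}$ and strongly in
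$L^1$ to some $v^j\in W^{s,p}(\Sn,\n)$. The mean
\[
\fint_{\Sn}v^j=\lim_{k\to\infty}Pu_k(a_k^j)
\]
lies at distance at least $\delta$ from $\n$, where $v^j$ takes its
values. So \eqref{eq:poincare} gives $E(v^j)\ge\eps$, and
Lemma~\ref{le:fatou} yields
\[
\ell\eps\le\sum_{j=1}^\ell E(v^j)\le\#\alpha.
\]
There is therefore a largest admissible $\ell$. We fix it, together with
a corresponding subsequence and corresponding $a_k^j$, $\varphi_k^j$ and
$v^j$. It remains to show that $\alpha=\sum_j[v^j]$.

\smallskip
\textsc{Step 2. Identification of the class.}
There is $R>0$ such that
\begin{equation}\label{eq:cover}
\Sigma(u_k)\subseteq\bigcup_{j=1}^\ell D(a_k^j,R)
\qquad\text{for all large } k.
\end{equation}
Otherwise, we could choose $k_1<k_2<\dotsb$ and, for each $m$, a point
of $\Sigma(u_{k_m})$ at hyperbolic distance at least $m$ from all the
$a_{k_m}^j$. This would make $\ell+1$ admissible. Enlarging $R$, we may
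assume that Lemma~\ref{le:class} holds with this radius for each $v^j$.

For large $k$, the balls in \eqref{eq:cover} have disjoint closures. The
map $\Pi\circ Pu_k$ is continuous on their complement in $\overline\B$,
and it equals $u_k$ on $\Sn$. Moreover, $\varphi_k^j$ maps $D_R$ onto
$D(a_k^j,R)$ and preserves orientation. By \eqref{eq:addition} and
\eqref{eq:equivariance},
\[
\alpha=\sum_{j=1}^\ell\bigl[\Pi\circ Pu_k|_{\partial D(a_k^j,R)}\bigr]
=\sum_{j=1}^\ell
\bigl[\Pi\circ P(u_k\circ\varphi_k^j)|_{\partial D_R}\bigr].
\]
Finally, $P(u_k\circ\varphi_k^j)\to Pv^j$ uniformly on $\partial D_R$.
For large $k$, the $j$-th term is therefore
$[\Pi\circ Pv^j|_{\partial D_R}]$, which is $[v^j]$ by
Lemma~\ref{le:class}.
\end{proof}

\subsection{Infinitely many attained classes}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that every $\alpha\in\pi_n(\n)$ can be written as a finite
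sum
\begin{equation}\label{eq:decomposition}
\alpha=\sum_i\alpha_i,\qquad\text{with every $\alpha_i$ attained and}
\quad\sum_i\#\alpha_i\le\#\alpha.
\end{equation}
We use strong induction on the integer $\lfloor\#\alpha/\eps\rfloor$.
Let $v^1,\dotsc,v^\ell$ be given by Proposition~\ref{pr:split}. If
$\ell=0$, then $\alpha=0$ is attained by a constant map. If $\ell=1$,
then $\alpha$ is attained by $v^1$. If $\ell\ge2$, then
\[
\#[v^j]\le E(v^j)\le\#\alpha-\eps\qquad\text{for every } j,
\]
so the induction hypothesis applies to each $[v^j]$. Adding the
resulting decompositions gives \eqref{eq:decomposition}, because
$\sum_j\#[v^j]\le\sum_jE(v^j)\le\#\alpha$.

Suppose now that only finitely many classes are attained. Then
$|\deg|\le\Lambda$ on these classes, for some $\Lambda>0$. By
Proposition~\ref{pr:split}, every nonzero class $\beta$ satisfies
$\#\beta\ge\eps$. Thus $|\deg(\beta)|\le(\Lambda/\eps)\,\#\beta$ for
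every attained $\beta$. Given $u\in W^{s,p}(\Sn,\n)$, we apply
\eqref{eq:decomposition} to $\alpha=[u]$ and obtain
\[
|\deg([u])|\le\sum_i|\deg(\alpha_i)|
\le\frac\Lambda\eps\sum_i\#\alpha_i\le\frac\Lambda\eps E(u).
\]
The quotient in \eqref{eq:sublinear} is then at least $\eps/\Lambda$
whenever $d_k>0$, a contradiction.
\end{proof}

\begin{remark}
The proof shows that $\deg$ is unbounded on the attained classes. Also,
\eqref{eq:decomposition} does not depend on the hypothesis
\eqref{eq:sublinear}, so it reproves that the attained classes generate
$\pi_n(\n)$. Together with the subadditivity
$\#(\beta+\gamma)\le\#\beta+\#\gamma$ from \cite[Theorem 1.2]{VS}, which
was not needed above, it gives Theorem~\ref{th:identity} for every
$s\in(0,1]$ and every closed simply connected target.
\end{remark}

\end{document}
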